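# A short proof that CSSC(2n) = TSSC(2n)²

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that the number of cyclically symmetric self-complementary plane partitions in a cube of side $2n$ is the square of the number of totally symmetric ones. Both numbers are sums of minors, read off from the same lattice paths. We compare the two sums by diagonalizing the substitution $x\mapsto -1-x$ and factoring one quadratic polynomial.

## 1. Introduction

A plane partition in the cube of side $2n$ is an order ideal of $\{0,\dots,2n-1\}^3$. It is *cyclically symmetric* if it is invariant under cyclic permutations of the coordinates, and *totally symmetric* if it is invariant under all permutations. It is *self-complementary* if it contains exactly one point from each pair of points opposite about the centre of the cube. Let $\mathrm{CSSC}(2n)$ and $\mathrm{TSSC}(2n)$ count the self-complementary plane partitions that are cyclically symmetric and totally symmetric, respectively.

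**Theorem.** For every $n\ge1$, $\ \mathrm{CSSC}(2n)=\mathrm{TSSC}(2n)^2$.

### Previous proofs

The theorem first followed from the product formulas of Kuperberg [12] for CSSC and Andrews [1] for TSSC. Ciucu [5] answered a question of Stanley [15] by proving it without evaluating either side. His is the simplest proof I know of. The simplified enumeration of TSSC by Ciucu and Krattenthaler [6] uses it as an input.

Ciucu's proof combines a weighted lattice path count with three imported results:

1. the factorization theorem for perfect matchings [4], in a variant that applies to a symmetric embedding of an orbit graph;
2. Stembridge's Pfaffian for TSSC [16], whose entries are sums of binomial coefficients, as restated by Andrews [1];
3. the transformation by Andrews and Burge [2] of the resulting determinant into that of a binomial matrix $w(n)$.

### What is new

The proof below also passes through $w(n)$, here called $W$, but it assumes none of these three results. It rests on two observations about the polynomial

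$$u=x(1+x).$$

* $\mathrm{CSSC}(2n)$ is the Pfaffian of $P^T-P$, where $P$ is the substitution $x\mapsto-1-x$. Since $P$ fixes $u$ and negates $1+2x$, the matrix $W$ appears immediately in an eigenbasis. This replaces the orbit graph, the factorization theorem and the weighted tilings.
* The passage from $\mathrm{TSSC}(2n)^2$ to $W$ reduces to the factorization $1+x-2x^2=(1-x)(1+2x)$. No matrix entry has to be computed.

The supporting tools are known. They are credited where they occur and proved in full. The proof is algebraic and does not give a bijection.

### Background

Besides elementary linear algebra, we use only three textbook facts.

**Tilings** [7, 12]. Plane partitions in the cube correspond to lozenge tilings of the regular hexagon of side $2n$. Those counted by CSSC correspond to tilings invariant under rotation by $60^\circ$. Those counted by TSSC correspond to tilings invariant under all symmetries of the hexagon.

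**The Lindström–Gessel–Viennot lemma** [9, 16]. In a finite acyclic directed graph, suppose that every family of $n$ vertex-disjoint paths from $\{s_1,\dots,s_n\}$ to $\{t_1,\dots,t_n\}$ joins $s_i$ to $t_i$ for all $i$. Then the number of such families is $\det(\#\{\text{paths } s_i\to t_j\})$.

**Pfaffians.** The Pfaffian of a skew-symmetric matrix $A$ of order $2r$ is defined by

$$\Big(\sum_{i<j}A_{ij}\,e_i\wedge e_j\Big)^{r}=r!\,\operatorname{Pf}(A)\;e_1\wedge\dots\wedge e_{2r},$$

and it satisfies $\det A=\operatorname{Pf}(A)^2$.

## 2. Both numbers as sums of minors

Let $I=\{0,\dots,2n-1\}$. Identify a real polynomial of degree less than $2n$ with its column of coefficients, indexed by $I$. For an $n$-subset $L\subset I$, let $\det_L(f_1,\dots,f_n)$ be the minor in rows $L$ of the matrix with columns $f_1,\dots,f_n$. Sets are always listed in increasing order.

**Proposition 1.** With $S$ and $L$ running over the $n$-subsets of $I$,

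$$\mathrm{CSSC}(2n)=\sum_S \det\nolimits_{I\setminus S}\big((1+x)^k:k\in S\big),\tag{1}$$

$$\mathrm{TSSC}(2n)=\sum_L \det\nolimits_L\big(1,u,\dots,u^{n-1}\big).\tag{2}$$

Formula (2) goes back to Doran [8]; see also [16]. The method for (1), cutting out a fundamental domain, is the usual one for cyclically symmetric plane partitions [6, Lemma 3.1].

*Proof.* The long diagonals cut the hexagon into six triangles. Let $\Delta$ be one of them, drawn with the centre of the hexagon at the top. Let $U(a,b)$ be the upward unit triangle of $\Delta$ that has $a$ upward triangles to its left and $b$ to its right in its row. Let $D(a,b)$ be the downward unit triangle just below it, if there is one. For $n=2$ the arrangement is

```
            U00
        U01 D00 U10
    U02 D01 U11 D10 U20
U03 D02 U12 D11 U21 D20 U30
```

The neighbours of $D(a,b)$ are $U(a,b)$, $U(a,b+1)$ and $U(a+1,b)$.

*Rotation-invariant tilings.* A rotation by $60^\circ$ carries the left side of $\Delta$ to its right side. So in an invariant tiling, lozenges cross these two sides at the same set $S\subset I$ of positions. We have $0\notin S$, since $U(0,0)$ lies in only one lozenge. An invariant tiling therefore amounts to a set $S\subset I\setminus\{0\}$ together with an arbitrary tiling of

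$$\Delta_S=\Delta\setminus\{U(0,k),\,U(k,0):k\in S\}.$$

As $\Delta$ has $2n$ more upward than downward triangles, $|S|=n$.

Encode a tiling of $\Delta_S$ by steps in $\mathbb Z^2$:

* if $D(a,b)$ is paired with $U(a,b)$, draw the step $(a,b)\to(a+1,b)$;
* if it is paired with $U(a,b+1)$, draw the step $(a,b+1)\to(a+1,b)$;
* if it is paired with $U(a+1,b)$, draw nothing.

A step leaves $(a,b)$ exactly when $U(a,b)$ is paired, within $\Delta_S$, with its lower or right neighbour. For $a>0$, a step enters $(a,b)$ exactly when $U(a,b)$ is not paired with its left neighbour. Hence we obtain disjoint paths, with steps $(1,0)$ and $(1,-1)$,

$$\text{from }\{(0,l):l\in I\setminus S\}\quad\text{to}\quad\{(k,0):k\in S\}.\tag{3}$$

Conversely, any such family stays in the range $a,b\ge0$, $a+b<2n$, and comes from exactly one tiling. To recover it, pair $D(a,b)$ with the $U$ at the tail of the step entering $(a+1,b)$, or with $U(a+1,b)$ if there is no such step.

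*Fully symmetric tilings.* A rotation-invariant tiling has all the symmetries of the hexagon exactly when it is symmetric about the vertical axis of $\Delta$. In that case the unit triangles on the axis must be paired with each other, $U(i,i)$ with $D(i,i)$ for $0\le i<n$. It remains to choose $S$ and an arbitrary tiling of the part $a<b$ of $\Delta_S$. The same encoding, applied to the $D(a,b)$ with $a<b$, identifies these tilings with the families of disjoint paths

$$\text{from }\{(0,l):l\in I\setminus S\}\quad\text{to}\quad\{(i,i):0\le i<n\}.\tag{4}$$

Here the path at $(0,0)$ has length zero. Every path automatically stays in $a<b$ until its last point, because $b-a$ decreases at each step.

*Counting.* If $0\in S$, there are no families of type (3) or (4), so we may sum over all $n$-subsets $S$.

In both (3) and (4), the endpoints $(a,b)$, listed by increasing $a$, have weakly increasing height $b$. Paths never rise, so when one path ends, all paths that continue are above it. Disjoint paths keep their vertical order. Thus the $j$-th lowest starting point is always joined to the $j$-th endpoint, and the Lindström–Gessel–Viennot lemma applies.

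The number of paths from $(0,l)$ to $(a,b)$ is the coefficient of $x^l$ in $x^b(1+x)^a$. This polynomial is $(1+x)^k$ for the endpoint $(k,0)$, and $u^i$ for the endpoint $(i,i)$. This gives (1) and (2). ∎

## 3. Summing minors

For column vectors $a_1,b_1,\dots,a_m,b_m\in\mathbb R^{2r}$ we have

$$\operatorname{Pf}\Big(\sum_k (a_kb_k^T-b_ka_k^T)\Big)=\sum_{k_1<\dots<k_r}\det(a_{k_1},b_{k_1},\dots,a_{k_r},b_{k_r}).\tag{5}$$

This special case of the minor summation formula [10] is immediate from the definition of the Pfaffian. Indeed, the 2-form of the matrix on the left is $\sum_k a_k\wedge b_k$, and its terms commute and have square zero.

The next lemma is Okada's formula for a sum of minors [14], in the squared form given by Byun [3, Theorem 2.4].

**Lemma 2.** Let $F$ be an $m\times n$ matrix with $m\ge n$, and let $\sigma(F)$ be the sum of its $n\times n$ minors. Let $K$ be the $m\times m$ matrix with entries $1$ on the diagonal, $2$ below it and $0$ above it. Then

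$$\sigma(F)^2=\det(F^TKF).$$

*Proof.* Let $c_1,\dots,c_m$ be the columns of $F^T$. Put $p=\sum_l c_l$, $\ p_k=\sum_{l<k}c_l$, and

$$Q=Q(F)=\sum_k(p_kc_k^T-c_kp_k^T).$$

Suppose first that $n=2r$, and expand $\operatorname{Pf}Q$ by (5). In the term $\det(p_{k_1},c_{k_1},\dots,p_{k_r},c_{k_r})$, subtract $p_{k_{j-1}}+c_{k_{j-1}}$ from $p_{k_j}$ for $j=r,\dots,2$. This leaves $\sum_{k_{j-1}<l<k_j}c_l$ in that column. By multilinearity,

$$\operatorname{Pf}Q=\sum_{l_1<k_1<\dots<l_r<k_r}\det(c_{l_1},c_{k_1},\dots,c_{l_r},c_{k_r})=\sigma(F).$$

So $\det Q(F)=\sigma(F)^2$ when $n$ is even. When $n$ is odd, $\det Q(F)=0$ by skew-symmetry.

Now let $n$ be arbitrary, and put $F'=\begin{pmatrix}F&0\\0&1\end{pmatrix}$. Then $\sigma(F')=\sigma(F)$ and $Q(F')=\begin{pmatrix}Q&p\\-p^T&0\end{pmatrix}$. The transpose of $F^TKF$ is $Q+pp^T$, so

$$\det(F^TKF)=\det\begin{pmatrix}Q&p\\-p^T&1\end{pmatrix}=\det Q(F)+\det Q(F').$$

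One of the last two terms is $\sigma(F)^2$ and the other is $0$. ∎

## 4. Proof of the theorem

For a polynomial $f=\sum f_kx^k$ and a formal power series $g=\sum g_kx^k$, put

$$\langle f,g\rangle=\sum_k f_kg_k=\text{the constant term of } f(1/x)\,g(x).$$

Define two $n\times n$ matrices, indexed by $0\le i,j<n$:

$$W_{ij}=\big\langle u^i,\,(1+2x)\,u^j\big\rangle,\qquad Z_{ij}=\Big\langle u^i,\,\frac{1+x}{1-x}\,u^j\Big\rangle .$$

**Step 1: $\mathrm{CSSC}(2n)=|\det W|$.**

Let $P$ be the matrix of the map $f(x)\mapsto f(-1-x)$ on polynomials of degree less than $2n$. Apply (5) with $a_k=x^k$ and $b_k=Px^k=(-1)^k(1+x)^k$, for $k\in I$. The matrix on the left of (5) is then $P^T-P$.

On the right, expand the determinant indexed by $S$ along its unit columns $x^k$, $k\in S$. These columns are in positions $0,2,\dots,2n-2$, so the Laplace sign is $\prod_{k\in S}(-1)^k$. This cancels the signs of the $b_k$ and leaves exactly the term of (1) indexed by $S$. Hence

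$$\mathrm{CSSC}(2n)=\operatorname{Pf}(P^T-P).$$

The polynomials

$$u^i\quad(0\le i<n),\qquad (x+\tfrac12)\,u^j\quad(0\le j<n)$$

are monic, and there is one of each degree in $I$. So they form a basis, and the change of basis has determinant $\pm1$. The map $P$ fixes the first $n$ of them and negates the other $n$. In this basis the bilinear form

$$f^T(P^T-P)g=\langle Pf,g\rangle-\langle f,Pg\rangle$$

therefore has the matrix $\begin{pmatrix}0&W\\-W^T&0\end{pmatrix}$. Thus $\mathrm{CSSC}(2n)^2=\det(P^T-P)=(\det W)^2$.

**Step 2: $\mathrm{TSSC}(2n)^2=\det Z$.**

Apply Lemma 2 to the $2n\times n$ matrix $F$ with columns $1,u,\dots,u^{n-1}$. By (2), $\sigma(F)=\mathrm{TSSC}(2n)$. The matrix $K$ represents multiplication by $1+2x+2x^2+\cdots=\frac{1+x}{1-x}$ modulo $x^{2n}$, so $F^TKF=Z$.

**Step 3: $\det Z=\det W$.**

Put $v=u(1/x)=(1+x)/x^2$. Then $v-2=(1-x)(1+2x)/x^2$, so

$$(v-2)\,\frac{1+x}{1-x}=v\,(1+2x).$$

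Multiply by $v^{i-1}u^j$ and take constant terms. This gives

$$Z_{ij}-2Z_{i-1,j}=W_{ij}\qquad(i\ge1).$$

Row $0$ of both $Z$ and $W$ is $(1,0,\dots,0)$. So $W$ is $Z$ multiplied on the left by a lower unitriangular matrix, and $\det W=\det Z$.

Combining the three steps,

$$\mathrm{CSSC}(2n)=|\det W|=|\det Z|=\mathrm{TSSC}(2n)^2.\qquad∎$$

**Example.** For $n=3$,

$$Z=\begin{pmatrix}1&0&0\\4&4&1\\8&15&16\end{pmatrix},\qquad W=\begin{pmatrix}1&0&0\\2&4&1\\0&7&14\end{pmatrix}.$$

Both determinants equal $49$, in agreement with $\mathrm{TSSC}(6)=7$ and $\mathrm{CSSC}(6)=49$.

**Remark.** The matrix $P$ is a signed Pascal matrix, and its eigenspaces are well known (see, for example, [11]). Splitting a binomial determinant into two of half the size has a precedent in the work of Mills, Robbins and Rumsey [13] on cyclically symmetric plane partitions.

## References

1. G. E. Andrews, Plane partitions V: The TSSCPP conjecture, *J. Combin. Theory Ser. A* 66 (1994), 28–39.
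2. G. E. Andrews and W. H. Burge, Determinant identities, *Pacific J. Math.* 158 (1993), 1–14.
3. S. H. Byun, A reflection principle for nonintersecting paths and lozenge tilings with free boundaries, arXiv:2508.12135.
4. M. Ciucu, Enumeration of perfect matchings in graphs with reflective symmetry, *J. Combin. Theory Ser. A* 77 (1997), 67–97.
5. M. Ciucu, The equivalence between enumerating cyclically symmetric, self-complementary and totally symmetric, self-complementary plane partitions, *J. Combin. Theory Ser. A* 86 (1999), 382–389; arXiv:math/9808019.
6. M. Ciucu and C. Krattenthaler, Plane partitions II: 5½ symmetry classes, *Adv. Stud. Pure Math.* 28 (2000); arXiv:math/9808018.
7. G. David and C. Tomei, The problem of the calissons, *Amer. Math. Monthly* 96 (1989), 429–431.
8. W. F. Doran IV, A connection between alternating sign matrices and totally symmetric self-complementary plane partitions, *J. Combin. Theory Ser. A* 64 (1993), 289–310.
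9. I. Gessel and G. Viennot, Binomial determinants, paths, and hook length formulae, *Adv. Math.* 58 (1985), 300–321.
10. M. Ishikawa and M. Wakayama, Minor summation formula of Pfaffians, *Linear Multilinear Algebra* 39 (1995), 285–305.
11. I.-P. Kim and M. J. Tsatsomeros, Pascal eigenspaces and invariant sequences of the first or second kind, arXiv:1706.01573.
12. G. Kuperberg, Symmetries of plane partitions and the permanent-determinant method, *J. Combin. Theory Ser. A* 68 (1994), 115–151.
13. W. H. Mills, D. P. Robbins and H. Rumsey Jr., Enumeration of a symmetry class of plane partitions, *Discrete Math.* 67 (1987), 43–55.
14. S. Okada, On the generating functions for certain classes of plane partitions, *J. Combin. Theory Ser. A* 51 (1989), 1–23.
15. R. P. Stanley, Symmetries of plane partitions, *J. Combin. Theory Ser. A* 43 (1986), 103–113.
16. J. R. Stembridge, Nonintersecting paths, Pfaffians, and plane partitions, *Adv. Math.* 83 (1990), 96–131.
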